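# Birational geometry of terminal quartic 3-folds without generality assumptions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. Abstract

Corti and Mella [CM] proved that a *general* quartic 3-fold with a singular point $xy+z^3+t^3=0$ has exactly two models as a Mori fibre space. They are the quartic itself and a complete intersection $Y_{3,4}\subset\mathbb P(1^4,2^2)$. We prove this for *every* quartic whose only singular point is of that type. We also treat three worse singularities, and so obtain the same conclusion for every quasismooth $Y_{3,4}$. An example shows that the conclusion fails for an arbitrary $cA_2$ point. The ground field is $\mathbb C$.

### 1.2. Singular quartic 3-folds and Fano 3-folds

The *pliability* of a variety is the set of Mori fibre spaces birational to it, up to square equivalence. It has one element for factorial nodal quartics [Me]; for double points of rank 3, see [Pu]. Many nonrigid quartics with worse singularities are constructed in [AK].

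Generality assumptions have been removed for the rigid Fano weighted hypersurfaces [CP] and for 18 rigid families in codimension 2 [AZ], [O3]. Okada found many other codimension 2 families with exactly two models [O1], [O2]. For $Y_{3,4}$, the closest earlier result is still [CM, Theorem 1.1]; see the survey [DO]. Its generality assumptions exclude, among other things, lines in the vertex of the tangent cone and nonreduced plane sections. Corti and Mella suggest in [CM, Remark 1.2] that these assumptions may be unnecessary.

### 1.3. Main result

**Theorem 1.1.** *Let $X\subset\mathbb P^4$ be any quartic with exactly one singular point $P$, analytically equivalent to one of*
$$D_4:\ xy+z^3+t^3,\qquad D_5:\ xy+z^2t+t^4,\qquad E_6:\ xy+z^3+t^4,\qquad \widetilde E_6:\ x^2+c(y,z,t),$$
*where $c$ is a nonsingular cubic form. Then $X$ is factorial and birational to a quasismooth $Y=Y_{3,4}\subset\mathbb P(1^4,2^2)$. Every Mori fibre space birational to $X$ is isomorphic to $X$ or to $Y$.*

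These are exactly the quartics that arise from quasismooth $Y_{3,4}$ (Lemma 2.1).

**Corollary 1.2.** *The pliability of every quasismooth $Y_{3,4}\subset\mathbb P(1^4,2^2)$ has exactly two elements. In particular, no such 3-fold is birational to a conic bundle or a del Pezzo fibration.*

The first three singularities are of type $cA_2$, but one cannot allow all $cA_2$ points.

**Proposition 1.3.** *There is a factorial quartic 3-fold with a single singular point, of type $cA_2$, which is birational to a Mori fibre space with positive-dimensional base.*

We do not decide the remaining simple singularities of type $cA_2$, namely $D_n$ for $n\ge6$, $E_7$ and $E_8$.

### 1.4. Methods

We use the Sarkisov program [Co] and the map $X\dashrightarrow Y$ of [CM]. Elliptic involutions, test classes, moving curves and negative definite configurations are used as in [CPR], [CM], [CP] and [O1].

The main difficulty is a nonsingular point of $Y$ on a curve of degree $1/2$ with unbalanced normal bundle. We blow up the point, perform the inverse flip of the curve, and only then apply a test class. The change in intersection numbers is bounded in terms of multiple structures on the curve, in the spirit of [BF] and of Reid's width [Re]. If the bound gives no contradiction, the equations of $Y$ are special enough to be treated directly.

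### 1.5. Organization and contents

Section 2 constructs the maps and proves Proposition 1.3. Section 3 recalls the divisorial contractions we need. Section 4 reduces Theorem 1.1 to two statements on maximal singularities. Section 5 gives the methods of exclusion, and Sections 6 and 7 apply them.

## 2. Birational maps

### 2.1. The two models

Let $\lambda_1,\lambda_2$ be nonzero linear forms in $x_1,\dots,x_4$, possibly proportional. Let $a,b$ be forms of degrees $3,4$ in the same variables. Put
$$X:\ F=x_0^2\lambda_1\lambda_2+x_0a+b=0,\qquad 
Y:\ \begin{cases}F_3=\lambda_2y_1+\lambda_1y_2+a=0,\\ F_4=y_1y_2-b=0.\end{cases}$$
Let $P\in X$ be the $x_0$-coordinate point. The $y_i$-coordinate point $q_i\in Y$ is of type $\frac12(1,1,1)$.

Every quartic in Theorem 1.1 has this form, and so does every quasismooth $Y_{3,4}$. Indeed, quasismoothness along $x_1=\dots=x_4=0$ forces the part of $F_4$ quadratic in $y_1,y_2$ to be nondegenerate, and then forces $\lambda_i\ne0$.

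When a point $o\in\mathbb P^3$ is understood, $da$ and $db$ are the differentials at a representative of $o$, viewed as linear forms. We write $A$ for $\mathcal O(1)=-K$ and its pullbacks, and $\deg C=A\cdot C$.

The substitution $y_i=x_0\lambda_i$ defines a birational map $\sigma_i\colon X\dashrightarrow Y$. It is an isomorphism between the open sets $\lambda_i\neq0$.

**Lemma 2.1.** *$X$ satisfies the hypothesis of Theorem 1.1 if and only if $Y$ is quasismooth. In that case both are terminal, with class group $\mathbb ZA$. Moreover, at each $o\in\mathbb P^3$ where $\lambda_1=\lambda_2=a=0$:*

* **(Q1)** *there are no constants $c_1,c_2$ with $da+c_1\lambda_2+c_2\lambda_1=0$ and $c_1c_2=b(o)$;*
* **(Q2)** *if $b(o)=0$, then $da$ and $db$ are independent.*

*Proof.* Away from $\lambda_1=\lambda_2=0$, the $\sigma_i$ identify the singularities of $X$ and $Y$. Over a point $o$ with $\lambda_1=\lambda_2=0\ne a$, the quartic is nonsingular and $Y$ has no points. If $a(o)=0$, the Jacobian criterion shows that $Y$ is nonsingular over $o$ exactly when (Q1) and (Q2) hold. Given (Q1), condition (Q2) says that $X\setminus P$ is nonsingular over $o$.

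It remains to match (Q1) with the list of singularities. If the $\lambda_i$ are proportional, (Q1) says that the cubic $a|_{\lambda_1=0}$ is nonsingular. This is the case $\widetilde E_6$.

Otherwise take $\lambda_i=x_i$. Write $a\equiv a_0+x_1a_1+x_2a_2$ modulo $(x_1,x_2)^2$ and $b\equiv b_0$ modulo $(x_1,x_2)$, with $a_i,b_0\in\mathbb C[x_3,x_4]$. By the splitting lemma, the singularity is
$$xy+a_0+(b_0-a_1a_2)+\text{terms of order}\ge5\text{ in }x_3,x_4.$$
Now (Q1) says that $b_0-a_1a_2$ is nonzero wherever $da_0=0$. This means that $a_0\ne0$ and the type is $D_4$, $D_5$ or $E_6$.

The point $P$ is an isolated cDV point, hence terminal. The affine cone over $Y$ is an isolated complete intersection singularity of dimension 4, so it is factorial by Grothendieck's theorem. Thus $\operatorname{Cl}Y=\mathbb ZA$.

In particular, $Y\cap\{\lambda_2=0\}$ is integral. It contains $q_2$, so it contains no surface on which $y_2=0$. Hence $a,b$ are coprime modulo $\lambda_2$, and $X\cap\{\lambda_2=0\}$ is integral. Its complement has trivial class group, by $\sigma_2$. So $\operatorname{Cl}X=\mathbb ZA$. ∎

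From now on, except in 2.4, $X$ and $Y$ are as in the lemma. For a mobile system $\mathcal H\subset|nA|$ of *degree* $n$, we write $H=\frac1n\mathcal H$ and $m_E=\operatorname{mult}_EH$. Strict transforms keep their names.

A *maximal singularity* of $H$ on $M\in\{X,Y\}$ is an extremal divisorial contraction $E\subset V\to M$ in the Mori category, of discrepancy $e<m_E$, such that $(M,\frac e{m_E}H)$ is canonical.

### 2.2. The links between the models

Let $E_i$ be the exceptional divisor of the blowup of $P$ with weight 2 on $\lambda_i$ and weight 1 on three complementary linear forms. Let $G_i$ be the exceptional divisor of the blowup of $q_i$. Their discrepancies are $1$ and $\frac12$.

**Lemma 2.2.** *The map $\sigma_i$ multiplies the degree of $\mathcal H$ by $2-m_{E_i}$. The map $\sigma_i^{-1}$ multiplies it by $\frac32-m_{G_{3-i}}$.*

*Proof.* Take $i=2$. Along $Y\cap\{\lambda_2=0\}$, the expression $x_0=y_2/\lambda_2$ has a simple pole. This surface projects birationally onto $E_2=\{\lambda_1y_2+a=\lambda_2=0\}$. So it defines the valuation $E_2$, and a general $f\in\mathcal H$ transforms to $\lambda_2^{n(1-m_{E_2})}f$.

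Along $X\cap\{\lambda_2=0\}$, the expression $y_1=-x_0\lambda_1-a/\lambda_2$ has a simple pole. This surface dominates the plane $\lambda_2=0$, so it defines $G_1$. A general member $g$ of a system on $Y$ transforms to $\lambda_2^{n(1/2-m_{G_1})}g$. ∎

### 2.3. Links centered on lines

Let $P\in L\subset X$ be the line over $o\in\mathbb P^3$. Choose coordinates $x_0,x,u=(u_1,u_2,u_3)$ with $L=\{u=0\}$. Define a form $y$ and an integer $d$ as follows.

1. If, say, $\lambda_1(o)\ne0$, take $x=\lambda_1$ and $u_1=\lambda_2$. Write $F=xy+x_0a'(u)+b'(u)$, where $y=x_0^2u_1+\cdots$. Put $d=3$.
2. If $\lambda_1(o)=\lambda_2(o)=0$, write $F=x^2y+Q$, where $y=x_0\,da+x\,db$ and $Q\in(u)^2$. Put $d=2$.

Consider $\psi=(u:y)\colon X\dashrightarrow\mathbb P(1,1,1,d)$. Its general fibre is the intersection of a line and a conic in the $(x_0,x)$-plane, and these do not meet at infinity. So $\psi$ has degree 2. Let $\tau_L$ be its covering involution.

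**Lemma 2.3.** *If $L$ is the center of a maximal singularity of $H$, then $\tau_L$ lowers the degree.*

*Proof.* Let $V$ be the normalized graph of $\psi$, that is, the normalized blowup of $(y)+(u)^d$. Away from $P$ this is the blowup of $L$.

The fibre over $P$ is finite over a subset of $\{u_1=a'=0\}$ in case 1, and of $\{da=\lambda_1\lambda_2=0\}$ in case 2. These sets are curves, by $a_0\ne0$ and (Q1) respectively. Thus $V\to X$ has a single exceptional divisor $E$, and $-E$ is relatively ample. It is therefore the given extraction.

Put $B=A-E=\psi^*\mathcal O(1)$, so that $H\equiv B-(m_E-1)E$. A curve contracted by $\psi$ is negative on $H$, so there are only finitely many. Hence $\tau_L$ is an isomorphism in codimension 1 on $V$. It fixes $B$, and $E+\tau_LE\equiv cB$ with $c>0$. So it multiplies the degree by $1-c(m_E-1)<1$. ∎

### 2.4. Proof of Proposition 1.3

Give $x_0,\dots,x_4$ the weights $0,3,3,2,1$. Let $X$ be defined by a general combination of the quartic monomials of weight at least 6. The base locus is the line $x_1=x_2=x_3=0$. By Bertini and the monomials $x_4^3x_1$ and $x_4^3x_2$, the following are nonsingular outside $P$:

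* the quartic $X$;
* its five coordinate hyperplane sections;
* a general member of the pencil $\langle x_1,x_2\rangle$.

The point $P$ is of type $cA_2$.

The monomials span a lattice polytope, so they form an ample free system on a toric 4-fold. By [RS], a general member of such a system has the same class group as the 4-fold. So the intersection of $X$ with the torus has trivial class group. The five coordinate sections are integral, and hence $X$ is factorial.

A general member of the pencil is a normal quartic surface with a simple elliptic point, of degree 6 for the weights $(3,2,1)$. It has Kodaira dimension $-\infty$. Resolving the pencil and running the minimal model program over $\mathbb P^1$ gives the required Mori fibre space. ∎

## 3. Divisorial contractions

All contractions in this section are extremal divisorial contractions in the Mori category.

**Theorem 3.1** ([Ka], [K1]). *A contraction whose center contains a point $\frac12(1,1,1)$ is the blowup of that point. A contraction to a nonsingular point is a weighted blowup with weights $(1,\alpha,\beta)$, where $\alpha\le\beta$ are coprime.*

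Call a contraction to $P$ *exceptional* if it is the blowup with weights $(1,2,3,4)$ in analytic coordinates $\xi_1,\dots,\xi_4$ in which the equation has weighted order 6 and contains $\xi_3^2$ and $\xi_1^2\xi_4$. Then the discrepancy is 3 and $E^3=\frac14$.

We use the following part of the classification of Kawakita and Yamamoto [K2, Theorem 1.13], [K3, Theorems 1.2 and 1.3], [Ya]. See also [Pa] and the tables in [Ch].

**Theorem 3.2.** *Consider a nonexceptional contraction of discrepancy $e$ to a point $P$.*

1. *If $P$ is $cA_2$, it is the blowup of $xy+g(z,t)=0$ with weights $(r_1,r_2,e,1)$. Here $g$ has weighted order $r_1+r_2$ and contains $z^{(r_1+r_2)/e}$.*
2. *If $P$ is $cD$ and $e\ge3$, then in suitable coordinates the equation has either*
   * *order at least $2r+1$ for the weights $(r+1,r,e,1)$, with $r\ge e$, or*
   * *order at least $r$ for the weights $(\frac{r+1}2,\frac{r-1}2,4,1)$, with $r\ge7$.*

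Two of the normal forms behind (2) are given in the references as complete intersections in $\mathbb C^5$. We have eliminated the fifth coordinate by means of their second equation.

**Lemma 3.3.** *Let $\Gamma$ be a nonsingular curve germ in $\mathbb P^4$ through $P$. If $\Gamma\subset X$, or if $P$ is $\widetilde E_6$, then the ideal $(F,\partial F)$ has order at most 2 along $\Gamma$.*

*Proof.* This is clear from the normal forms for $D_4$ and $\widetilde E_6$. For $D_5$ and $E_6$, order at least 3 forces $\operatorname{ord}x,\operatorname{ord}y\ge3$ and $\operatorname{ord}z\ge2$. Then $t$ is a parameter and the equation has order 4, so $\Gamma\not\subset X$. ∎

**Corollary 3.4.** *If $m_{E_1},m_{E_2}\le1$, then a maximal singularity $E$ with center $P$ is exceptional.*

*Proof.* In case (1) of Theorem 3.2 we have $r_1+r_2\ge3e$. If $e\ge2$, then $g$ contains none of $z^2t,zt^2,t^3,t^4$, which is impossible for our singularities. So $e=1$ and $r_1+r_2=3$. Then $E$ is $E_1$ or $E_2$, which are not maximal.

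Let $P$ be $\widetilde E_6$. In case (2) the order of the equation exceeds every weight by more than 2. The axis of the coordinate of weight 1 then contradicts Lemma 3.3.

It remains to treat $e\le2$. The blowup $U$ extracting $E_1$ has a single singular point, of type $\frac12(1,1,1)$. The divisor $E_1$ is a cone over a cubic, with vertex at that point. Write $e=a_E(U)+\operatorname{mult}_EE_1$. If $E\ne E_1$, it follows that $e=2$, and that $E$ is the blowup of the vertex or of a curve in $E_1$.

The degree of $H$ on a ruling is $m_{E_1}/2\le\frac12$. So $H$ has multiplicity at most 1 at the vertex, computed on the local double cover, and along every curve in $E_1$. Thus $m_E\le\frac32+\frac12$ or $m_E\le1+1$, and $E$ is not maximal. ∎

## 4. Plan of proof of the main theorem

**Theorem 4.1.** *Every birational map from $X$ or $Y$ to a Mori fibre space is a composite of maps $\sigma_i^{\pm1}$, involutions $\tau_L$, and an isomorphism.*

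Together with Lemma 2.1, this gives Theorem 1.1 and Corollary 1.2. It follows from two statements, proved in Sections 6 and 7.

**Theorem 4.2.** *If $H$ on $X$ satisfies $m_{E_1},m_{E_2}\le1$, then the center of any maximal singularity is a line through $P$.*

**Theorem 4.3.** *If $H$ on $Y$ satisfies $m_{G_1},m_{G_2}\le\frac12$, then it has no maximal singularity.*

*Proof that 4.2 and 4.3 imply 4.1.* Let $\mathcal H$ be the transform of a very ample system on the target, chosen as in [Co]. Unless the map is an isomorphism, $H$ has a maximal singularity [Co, Theorem 4.2 and Proposition 2.10]. By Theorems 4.2 and 4.3 and Lemmas 2.2 and 2.3, one of the listed maps lowers the degree. The degree is a positive integer, so the process ends. ∎

## 5. Excluding

### 5.1. Test classes and moving curves

Let $E\subset V$ be a maximal singularity, with valuation $v$, and write $H\equiv A-mE$. Since $H$ is mobile, $H^2\cdot N\ge0$ for nef $N$, and $H\cdot C\ge0$ for all but finitely many curves $C$. If the center is a curve $\Gamma$, then $m^2\deg\Gamma\le A^3$.

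The *slope* of a form $g$ is $v(g)/\deg g$. A curve negative on $A-\theta E$ lies in the zero locus of every form of slope at least $\theta$.

### 5.2. Pencils

Let $\langle w,z\rangle\subset|A|$ be a pencil on $X$ or $Y$, with general member $S$. Its base scheme $\Theta$ is a curve, by Lemma 2.1.

Fix a point of $\Theta$ other than $P$. If $\Theta$ has embedding dimension at most 2 there, then some member is nonsingular there, and so is $S$. The local intersection number of two different components of $\Theta$ is then the length of their intersection. At $q_i$ we work on the local double cover and halve the result.

On $X$, this applies at every point other than $P$. On $Y$, it can fail only where $y_1=y_2=\lambda_1=\lambda_2=0$. In particular $S$ is normal, and we use Mumford's intersection numbers on it.

We use two standard facts. If an effective divisor is nonpositive on each of its components, then its support is negative semidefinite. A divisor with negative semidefinite support is not big.

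**Lemma 5.1.** *Write $\Theta=k\Gamma+R$, with $R=\sum r_iR_i$ not containing $\Gamma$. Then $m=\operatorname{mult}_\Gamma H\le1$ in each of the following cases.*

1. *$k=1$ and the support of $R$ is negative semidefinite. The latter holds if $\Gamma\cdot R_i\ge\deg R_i$ for all $i$.*
2. *$k=2$, $\Gamma$ is nonsingular, $\deg\Gamma+\deg R=2$, $\Gamma\cdot R_i\ge\deg R_i$ for all $i$, and $S$ has two nodes on $\Gamma\setminus R$ at nonsingular points of the 3-fold.*

*Proof.* Suppose $m>1$. Write $H|_S=D+\gamma\Gamma+\sum\gamma_iR_i$, where $D$ contains no component of $\Theta$.

(1) Here $\gamma>1$, so $\gamma R\equiv(\gamma-1)A+D+\sum\gamma_iR_i$ is big, a contradiction. For the last sentence, note that $R\cdot R_i=\deg R_i-\Gamma\cdot R_i$.

(2) Write $D\equiv c\Gamma+\sum c_ir_iR_i$, with $c=2-\gamma$. If the largest coefficient $c_j$ is nonnegative, then
$$0\le D\cdot R_j\le c\,\Gamma\cdot R_j+c_jR\cdot R_j\le(c-c_j)\,\Gamma\cdot R_j.$$
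Together with $D\cdot A\ge0$, this shows in all cases that $c\ge0$ and every $c_i\le c$. Hence $2D\cdot\Gamma\le D\cdot A\le2c$.

On the exceptional curve of each node, $D$ has multiplicity at least $m-\gamma/2>c/2$. So $D\cdot\Gamma>c$, a contradiction. ∎

### 5.3. The effect of an inverse flip

Let $V$ be a $\mathbb Q$-factorial projective 3-fold of Fano type. Let $\varphi\colon V\to Z$ be a small extremal contraction of a single curve $\ell$, and let $V^+\to Z$ be the opposite small modification [BCHM]. Triple products involving a class from $Z$ do not change. So there is a number $\kappa$ with
$$D_1^+D_2^+D_3^+=D_1D_2D_3-\kappa\prod_j(D_j\cdot\ell).\tag{5.1}$$

Assume that $\ell\cong\mathbb P(1,2)$ passes through one point $\frac12(1,1,1)$ and no other singular point. We regard $V$ as a smooth orbifold along $\ell$, so $\mathcal O_\ell(1)$ has degree $\frac12$. Vector bundles on $\ell$ split, because reflexive graded modules over a polynomial ring in two variables are free.

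Let $I$ be the ideal of $\ell$. Suppose that $I/I^2=\mathcal O(1)\oplus\mathcal O(d)$, with $d\ge3$ odd. Put $J_1=I$. As long as $i<d$ and
$$\mathcal E_i:=J_i/IJ_i\cong\mathcal O(i)\oplus\mathcal O(d),$$
let $J_{i+1}$ be the kernel of $J_i\to\mathcal O(i)$. Let $\ell_i$ be the subscheme defined by $J_i$.

By induction, locally $I=(u,w)$ and $J_i=(u^i,w)$. The sheaf $\mathcal O_{\ell_i}$ has graded pieces $\mathcal O,\dots,\mathcal O(i-1)$. For $i\ge2$ there is an exact sequence
$$0\to\mathcal O(i)\to\mathcal E_i\to\mathcal O(d)\to0,\tag{5.2}$$
whose first term is generated by $u^i$. The graded pieces show that:

**(5.3)** *A section of a line bundle that restricts to $\mathcal O_\ell(-j)$ vanishes on every existing $\ell_i$ with $i\le j$.*

**Lemma 5.2.** *We have $\kappa\le4/d$. If $\ell_i$ exists but $\ell_{i+1}$ does not, where $2\le i<d$, then*
$$\kappa\le\frac{4i}{(i+1)(d-1)}\quad(i\text{ even}),\qquad \kappa\le\frac{4i}{(i+2)(d-2)}\quad(i\text{ odd}).$$

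*Proof.* Write $\mathcal E_i=\mathcal O(d_1)\oplus\mathcal O(d_2)$. We first show that $\kappa\le4i/(d_1d_2)$.

Take $D$ Cartier on both models, with $D|_\ell=\mathcal O(-h)$ and $h>0$. For $r\gg0$, the length of $R^1\varphi_*\mathcal O(rD)$ is
$$\chi(rD^+)-\chi(rD)=\kappa(rh)^3/48+O(r^2).$$
Filter $\mathcal O_V$ by giving $u,w$ the weights $1,i$. The graded pieces are $\mathcal O(j)\otimes S^k\mathcal E_i$ with $0\le j<i$. By the theorem on formal functions, the length is at most
$$\sum_{0\le j<i}\ \sum_{k_1,k_2\ge0}h^1\bigl(\mathcal O(j+k_1d_1+k_2d_2-rh)\bigr)=\frac{i(rh)^3}{12d_1d_2}+O(r^2).$$
This proves the claim. The case $i=1$ gives $\kappa\le4/d$.

If $\ell_{i+1}$ does not exist, then (5.2) does not split. So $i<d_1,d_2<d$ and $d_1+d_2=i+d$. If $i$ is odd, the characters at the orbifold point show that $d_1,d_2$ are odd. ∎

## 6. Centers on $X_4$

We prove Theorem 4.2.

### 6.1. Points

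At a nonsingular point, $A-E$ is nef. Theorem 3.1 gives $4\ge m^2/\alpha\beta>(\alpha+\beta)^2/\alpha\beta\ge4$, which is absurd.

If the center is $P$, the contraction is exceptional and $m>3$. Choose affine linear coordinates $x_i$ equal to the linear parts of the $\xi_i$, and let $L$ be the $x_1$-axis. We have $H^2\cdot(A-2E)=4-m^2/2<0$, while $x_2,x_3,x_4$ have slope at least 2. Therefore $L\subset X$ and
$$E\cdot L=\min_i(\operatorname{ord}_L\xi_i)/i>\tfrac12.$$

Thus $\operatorname{ord}_L\xi_4\ge3$. If $\operatorname{ord}_L\xi_3=2$, then $\xi_3^2$ is the only term of the equation of order at most 4 along $L$, which is impossible. If $\operatorname{ord}_L\xi_4=3$, then similarly $\xi_1^2\xi_4$ is the only term of order at most 5. Here $\xi_2\xi_4$ is absent because the quadratic part has rank at most 2.

So $\operatorname{ord}_L\xi_i\ge i$ for all $i$, and we may take $L$ to be the $\xi_1$-axis. Then $\xi_4-x_4\in\mathfrak m_PI_L$, and up to a scalar $dF|_L=x_1^2dx_4+O(x_1^3)$. Hence both $\lambda_i$ vanish on $L$, and $da$ is proportional to $x_4$.

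By (Q2), on the plane $x_4=x_3-cx_2=0$ with $c$ general,
$$F=x_2(x_2\cdot\text{unit}+c'x_1^3),\qquad c'\ne0.$$
The residual cubic has a branch along which the $\xi_i$ have orders at least $1,3,3,4$. This gives moving curves $C$ with $\deg C\le3$ and $E\cdot C\ge1$. So $m\le3$, a contradiction.

### 6.2. Curves

**Lemma 6.1.** *If a line or conic $\Gamma$ is a reduced component of the base curve of a pencil, then $\Gamma^2\le0$ on $S$. If $\Gamma$ is a twisted cubic, then $\Gamma^2\le-3$ on a general quadric section $S$ containing it.*

*Proof.* The map $dF\colon\mathcal O_\Gamma(-4A)\to N^*_{\Gamma/\mathbb P^4}$ vanishes only at $P$, to order $k\le2$ by Lemma 3.3. Divide by its saturated image.

In the quotient, the differential of the general equation $h$ of $S$ vanishes nowhere. For quadrics, this follows from global generation. For a pencil, the two generators are generically independent and have no common zero.

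So $I_{\Gamma,S}|_\Gamma$ modulo torsion is a line bundle of degree $2-k+(\deg h-1)\deg\Gamma$. On a resolution where $I_{\Gamma,S}$ becomes $\mathcal O(-\Gamma-Z)$, the divisor $\Gamma+Z$ dominates the numerical pullback of $\Gamma$, by negativity. Hence $-\Gamma^2$ is at least this degree. ∎

Let the center be a curve $\Gamma$, so that $m>1$ and $\deg\Gamma\le3$.

If $\Gamma$ is a line missing $P$, restrict to a general hyperplane section containing it. The class $A-m\Gamma$ is nef there, but its square is $4-2m-2m^2<0$. For a twisted cubic, a general quadric section gives in the same way $0\le8-6m-3m^2<0$.

Now let $\Gamma$ be a plane conic or cubic. Use the pencil of hyperplanes containing its plane. There are three cases.

**Case 1: $\Theta=2\Gamma$.** Write $F=Q^2+wF_1+zF_2$. On $\Gamma$, the cubics $F_1,F_2$ have a common zero only at $P$, of order at most 2. A general combination has at least four simple zeros elsewhere. These are nodes of $S$, and Lemma 5.1(2) applies.

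**Case 2: $\Theta=\Gamma+R$, where $R$ has irreducible support.** If $\Gamma$ is a cubic, then $R$ is a line and $R^2\le0$. If $\Gamma$ is a conic, then $R^2=(A-\Gamma)^2=\Gamma^2\le0$. Apply Lemma 5.1(1).

**Case 3: $\Theta=\Gamma+L+L'$, with distinct lines $L,L'$.** By symmetry it suffices to prove $\Gamma\cdot L\ge1$. This is clear unless $L$ is tangent to $\Gamma$ at $P$.

In that case take affine linear coordinates $x,u,w$ at $P$ on the hyperplane of $S$. Choose them so that the plane is $w=0$, the line $L$ is $u=0$ in it, and $\Gamma$ is $u=x^2+\cdots$. If $P\in L'$, let $L'$ be $x=0$. Write $S$ as $\Theta(x,u)+wG=0$.

If $G$ contains the monomial $x$, the blowup of $S$ at $P$ is nonsingular at the point where $\Gamma$ and $L$ meet, and we are done. Otherwise use a weighted blowup.

* If $P\notin L'$, take weights $(1,2,2)$. The initial form is $\lambda_1\lambda_2+x^2da$. On the plane, each of $\lambda_1,\lambda_2,da$ is a nonzero multiple of $u$. By (Q1), $da$ is proportional to neither $\lambda_i$ on the general hyperplane. So the initial form is irreducible.
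* If $P\in L'$, take weights $(1,2,3)$. The initial form is $xu(u-x^2)+w(c_1x^2+c_2u)$. By the proof of Lemma 6.1, the gradient of $S$ has order at most 2 along $L$ and $\Gamma$. So $c_1\neq0$ and $c_1+c_2\ne0$. The initial form is therefore irreducible, or $x$ times an irreducible form.

In both cases $\Gamma$ and $L$ meet the reduced exceptional curve $\Delta$ transversally, at nonsingular points of the same component. Their pullbacks have the same exceptional part $Z$. By Cauchy–Schwarz,
$$\Gamma\cdot L\ge-Z^2\ge\frac{(Z\cdot\Delta)^2}{-\Delta^2}=1\ \text{ or }\ \tfrac65 .$$

Only lines through $P$ remain, which proves Theorem 4.2. ∎

## 7. Centers on $Y_{3,4}$

We prove Theorem 4.3. By Theorem 3.1, a center contains neither $q_i$.

Let $\pi\colon Y\dashrightarrow\mathbb P^3$ be the projection. The *net* of $o\in\mathbb P^3$ is the space of linear forms vanishing at $o$. The curves contracted by $\pi$ are as follows.

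* Where $\lambda_i=a=b=0$, there is a *half-line* $\{y_i=0\}\cong\mathbb P(1,2)$ through $q_{3-i}$. It has degree $\frac12$.
* Where $\lambda_1=\lambda_2=a=0$, the fibre is $\Phi=\{y_1y_2=b\}$, of degree 1. If $b(o)=0$, it is the union of two half-lines meeting at its *node* $\nu$. Otherwise it is irreducible and nonsingular.

### 7.1. Curves

A curve center $\Gamma$ has degree 1 or 2, and $\pi$ is finite on it.

If $\pi(\Gamma)$ is a conic, then $\Gamma$ maps isomorphically onto it and is cut out by forms of degree at most 2. So $2A-E$ is nef. But $H^2\cdot(2A-E)=6-4m-4m^2<0$.

Hence $\pi(\Gamma)$ is a line $\Lambda=\{w=z=0\}$. Write $\Theta=k\Gamma+R$ for the pencil $\langle w,z\rangle$. We verify the hypotheses of Lemma 5.1.

**Case 1: $\lambda_1,\lambda_2$ are independent on $\Lambda$.** Over $\Lambda$, the equation $F_3=0$ defines the total space of $\mathcal O_\Lambda(1)$, with fibre coordinate $\zeta$. In it, $\Theta$ has equation $\lambda_1\lambda_2\zeta^2+\cdots=0$, and $\Gamma$ is given by a monic factor.

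Each other component is either a half-line meeting $\Gamma$, or a section $g_j\zeta+g_{j+1}=0$ with $\deg g_j=j\le2$. Such a section has degree $1+j/2$ and meets $\Gamma$ in length $j+1$. So $\Gamma\cdot R_i\ge\deg R_i$ for all $i$.

This settles the case, unless $k=2$ and $R$ is two half-lines. Then $\Gamma\cdot R=2$.

**Case 2: $\lambda_i=c_iu$ on $\Lambda$.** Since $\Gamma$ surjects onto $\Lambda$, the linear form $u$ divides $a|_\Lambda$. Over $\Lambda$ we have
$$F_3=us,\qquad s=c_2y_1+c_1y_2+a/u.$$
The $c_i$ are not both zero, since otherwise $a|_\Lambda=0$ and $\Theta$ would be a surface.

Thus $\Theta=\Phi+\Theta'$, where $\Phi$ is the fibre over $u=0$, and $\Theta'$ is a quartic curve in $\{s=0\}\cong\mathbb P(1,1,2)$. At a given point of $\Phi\cap\Theta'$, the differential $dF_3$ is a nonzero member of the pencil. So $w=us\cdot\text{unit}$ on $S$ near that point, and $u,s$ are local equations of $\Phi,\Theta'$. For a component $C$ of $\Theta$, it follows that
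$$\Phi\cdot C=\deg C\ \text{ if }C\not\subset\Phi,\qquad \Phi\cdot C=-\deg C\ \text{ if }C\not\subset\Theta'.\tag{7.1}$$

If $\deg\Gamma=2$, then $R=\Phi$, and we are done by (7.1). So let $\deg\Gamma=1$. Then $\Theta'-\Gamma$ is a section if $c_1c_2\ne0$, and a sum of two rulings if $c_1c_2=0$.

Suppose that $\Phi=\Phi_1+\Phi_2$ is reducible, $\nu\in\Gamma$, and $S$ is singular at $\nu$. Then $S$ has local equation
$$y_1y_2-b|_\Lambda+\tilde c\,us=0,$$
where the unit $\tilde c$ has general constant term, by (Q2). There are two possibilities.

* If $c_1c_2\ne0$, this is a node. Then $\Gamma\cdot\Phi_i=\frac12$. If $k=1$, the other section meets $\Gamma$ with intersection number at least 1, and Lemma 5.1(1) applies.
* If $c_1=0$, scale so that $s=y_1+g(u)$. Then $b|_\Lambda=gQ$ with $g(0)=Q(0)=0$. The equation is $y_1(y_2+\tilde cu)=u^{r+1}\cdot\text{unit}$, where $r=\operatorname{ord}g\ge1$. So $\Phi_2=\{y_2=u=0\}$ satisfies $\Gamma\cdot\Phi_2=\frac1{r+1}$.

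Now let $k=1$, and leave aside the first possibility, which is settled. Every $R_i\not\subset\Phi$ satisfies $\Gamma\cdot R_i=2\deg R_i$. If $\Phi$ is irreducible, we are done by (7.1).

Otherwise there is a component $\Phi_2\not\subset\Theta'$ with $\epsilon=\frac12-\Gamma\cdot\Phi_2\in[0,\frac12]$. In the second possibility this was just shown. In all other cases take the component disjoint from $\Gamma$. By (7.1), $-\Phi_2^2=\frac12+\Phi_1\cdot\Phi_2$. Put $c=\epsilon/(-\Phi_2^2)\le1$ and $R'=R+c\Phi_2$. Then
$$R'\cdot\Phi_2=0,\qquad R'\cdot\Phi_1=-\epsilon+c\,\Phi_1\cdot\Phi_2\le0,$$
and $R'\cdot R_i\le-\deg R_i+\Phi\cdot R_i=0$ for the other components. So Lemma 5.1(1) applies.

If $k=2$, then $R=\Phi$, and (7.1) gives $\Gamma\cdot R_i=\deg R_i$ for all $i$.

**The case $k=2$.** In Cases 1 and 2, it remains to find two nodes. The only possible fixed singular point of $S$ on $\Gamma$ is $\nu$, and there $S$ has a node. At a moving singular point, $S$ has the form $\xi^2+wG=0$, where $G|_\Gamma$ has a simple zero. These points are nodes off $R$.

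If there are $N$ nodes in all, adjunction gives $\Gamma^2=-2+N/2$. Since $2\Gamma^2=1-\Gamma\cdot R\ge-1$, we get $N\ge3$. Lemma 5.1(2) applies, and no curve is a center.

### 7.2. Half-lines

Let $\ell=\{y_1=0\}$ be a half-line over $o$. Its conormal bundle has the presentation
$$0\to\mathcal O(-3)\oplus\mathcal O(-4)\to\mathcal O(-1)^3\oplus\mathcal O(-2)\to N^*\to0.\tag{7.2}$$
The net generates $N^*(1)$, except at a node $\nu$, where it spans a line. So a general member of the net gives a subbundle $\mathcal O(-1)$ with quotient $\mathcal O(3)$.

Both summands of $N^*$ have odd degree. Thus $N^*$ is $\mathcal O(1)^2$ or $\mathcal O(-1)\oplus\mathcal O(3)$. Computing $\operatorname{Hom}(N^*,\mathcal O(-1))$ from (7.2) shows that the second case occurs exactly when $\lambda_1,da,db$ are dependent. Put $\rho=1$ in the first case and $\rho=2$ in the second.

We have $\mu=\operatorname{mult}_\ell H\le2m_{G_2}\le1$. The leading term along $\ell$ of a general member of $\mathcal H$ is a nonzero section of $(S^{n\mu}N^*)(n)$. It vanishes to order at most $n\rho$ at a point $p\neq q_2$.

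Take local coordinates at $p$ in which $\ell$ is an axis. Let $v'$ be the monomial valuation with weight $\omega_0$ along the axis and weight $\omega_1$ on the other two coordinates. Then
$$v'(H)\le\omega_1+\rho\,\omega_0.\tag{7.3}$$

### 7.3. Nonsingular points

Suppose the maximal singularity is the blowup of a nonsingular point $p$, with weights $(1,\alpha,\beta)$ in coordinates $\xi_1,\xi_2,\xi_3$. Then $m>\alpha+\beta$. Let $o=\pi(p)$, and fix a linear form $x$ with $x(o)\ne0$.

**Step 1: the weights.** Put $\theta_0=3\alpha\beta/(\alpha+\beta)^2\le\frac34$. Then $H^2\cdot(A-\theta_0E)<0$, so some curve $\ell$ is negative on $A-\theta_0E$. It lies over $o$, and so it is nonsingular at $p$. Therefore
$$\eta:=E\cdot\ell=\min\Bigl(\operatorname{ord}_\ell\xi_1,\ \frac{\operatorname{ord}_\ell\xi_2}\alpha,\ \frac{\operatorname{ord}_\ell\xi_3}\beta\Bigr)\le1.$$
It follows that $\ell$ is a half-line, say $y_1=0$, and that
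$$1\ge\eta>\frac{(\alpha+\beta)^2}{6\alpha\beta}\ge\frac23.\tag{7.4}$$

A coordinate of weight 1, say $\xi_1$, is thus a parameter on $\ell$. Write $\ell$ as $\xi_i=\phi_i(\xi_1)$ for $i=2,3$. Give $\xi_1$ weight $1/\eta$, and give the $\xi_i-\phi_i$ weight $\beta$. The resulting valuation dominates $v$, so (7.3) gives $\alpha\eta<\rho$. In particular $\alpha\le2$.

If $\alpha=2$, then (7.4) gives $\eta>(\beta+2)^2/(12\beta)\ge1-1/\beta$. So $\eta=1$, a contradiction.

Hence $\alpha=1$. Now (7.4) gives $\beta\le3$ and $\eta=1$, and then $\rho=2$. We may assume that $\ell=\{\xi_2=\xi_3=0\}$, and that $\xi_1$ is the form $t=y_2-cx^2$ vanishing at $p$.

**Step 2: the conormal bundle on $V$.** Near $E$ it is generated by $\xi_2/t$ and $\xi_3/t^\beta$. So its determinant is $\mathcal O(2\beta+4)$, and it lies in
$$N^*(\beta p)=\mathcal O(2\beta-1)\oplus\mathcal O(2\beta+3).$$
Let $\mathcal O(d)$ be its larger summand. The leading term of $H$ gives $\mu d\ge2m-1>2\beta+1$. Since $d$ is odd, the bundle is $\mathcal O(1)\oplus\mathcal O(2\beta+3)$.

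If $\beta\ge2$, it follows that $d\xi_3$ spans $\mathcal O(3)\subset N^*$ at $p$. A general member $u$ of the net can then be taken as $\xi_2$. On $V$ it generates a summand $\mathcal O(1)$.

**Step 3: the case $\beta=1$, $p=\nu$.** Take a general line $\Lambda$ through $o$ in the plane $da=0$. Over $\Lambda$ we have $F_3=us$, as in Case 2 of 7.1, and $c_1c_2\ne0$ by (Q1). The curve $\Theta'$ has degree 2, passes through $p$, and has no component contracted by $\pi$. It moves with $\Lambda$, so $m\le2$. This excludes the case.

**Step 4: the inverse flip.** Call $\theta$ *admissible* if there are forms of slope at least $\theta$ with the following properties: they have no common zero curve other than $\ell$, and their initial forms have no common zero curve on $E$. Multiplying suitable powers of them by powers of $x$, we see that a multiple of $A-\theta E$ has no base curve other than $\ell$.

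The value $\theta=1$ is admissible. Use the net, together with a form $y_1+x\cdot(\text{linear})$ with $v\ge2$. This suffices for $\beta=1$. For $\beta\ge2$, choose a member of the net, or $y_1$, which together with $u$ generates the ideal of $\ell$ at $p$. Subtract its terms of weight less than $\beta$, which are among $u,u^2,ut$, and homogenize with $x$. This gives a form of degree at most $\beta$, with $v=\beta$, whose initial form contains $\xi_3$.

The variety $V$ is of Fano type, since $-(K_V+cH)\equiv(1-c)A$ for $c=(\beta+1)/m$. As $\ell$ is the only curve negative on $A-E$, we are in the situation of 5.3, with $d=2\beta+3$.

For admissible $\theta\ge1$, the class $(A-\theta E)^+$ is nef. By (5.1),
$$3-\frac{\theta m^2}\beta+\kappa\Bigl(m-\frac12\Bigr)^2\Bigl(\theta-\frac12\Bigr)\ge0.\tag{7.5}$$
This is impossible in each row of the following table.

| row | $\beta$ | $\theta$ | bound on $\kappa$ | left side of (7.5) at $m=\beta+1$ |
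|---|---|---|---|---|
| 1 | 1 | $1$ | $4/5$ | $-1/10$ |
| 2 | 2 | $1$ | $12/25$ | $0$ |
| 3 | 3 | $1$ | $12/35$ | $-7/30$ |
| 4 | 2 | $3/2$ | $4/7$ | $-5/28$ |
| 5 | 3 | $2$ | $2/5$ | $-19/60$ |

Indeed $m>\beta+1$, and the left side is strictly decreasing in $m$ because $\kappa(\theta-\frac12)\le\theta/\beta$ in each row.

By Lemma 5.2 and rows 1–3, we have $\beta\in\{2,3\}$, and $\ell_4$ exists.

**Step 5: the equations.** We use (5.3) in the following form. A form $g$ with $v(g)\ge e$ vanishes on every existing $\ell_i$ with $i\le2e-\deg g$. Also, if such a form vanishes on $\ell_i$, then its part of weight $e$ vanishes on $\ell_i\cap E$. This is a curvilinear scheme of length $i$ with parameter $u$.

Complete $u$ to a basis $u,w,z$ of the net with $v(w),v(z)\ge2$. Then $w,z$ vanish on $\ell_3$. Some form $y_1+cxu$ has $v\ge2$, so it vanishes on $\ell_2$. Its restriction to $\ell_3$ is a constant multiple of $u^2$. Thus some $y_1+cxu+c'u^2$ vanishes on $\ell_3$.

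On the surface cut out by these three forms, $F_3$ and $F_4$ must be divisible by $u^3$. This forces $c=c'=0$. It also shows that, on the line $\Lambda=\{w=z=0\}$,
$$\lambda_1=0,\qquad a=\epsilon u^3,\qquad b=u^3l,\tag{7.6}$$
with $\epsilon$ constant and $l$ linear.

Suppose $p=\nu$. Then $da,db$ span $\langle w,z\rangle$, so $w,z\in\mathfrak m_p^2$. Their parts of weight 2 are quadrics in $t,u$ vanishing on $\ell_3\cap E$, hence zero. So $w,z$ vanish on $\ell_4$, and so does $\lambda_2y_1$. The equation $F_3=0$ now gives $\epsilon=0$.

Since $\{w=z=0\}\subset Y$ is a curve, $\lambda_2|_\Lambda\ne0$. Thus $\lambda_2,da,db$ are independent, and the other half-line $\{u=t=0\}$ through $p$ has $\rho=1$. Applying (7.3) to it, with $v'=v$, gives $m\le1+\beta$. This is a contradiction.

So $p\ne\nu$, and the net generates the ideal of $\ell$ at $p$. If $\beta=3$, the parts of weight 2 of $w,z,y_1$ vanish as above. In both cases, therefore, $w,z,y_1$ have $v\ge\beta$ and vanish on $\ell_{\beta+1}$.

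We may take $\xi_3=w$. Then $\ell_{\beta+1}\cap E=\{w=u^{\beta+1}=0\}$, so the parts of weight $\beta$ of $z$ and $y_1$ are multiples of $w$. Modify $z$ by a multiple of $w$, and put $s=y_1-cxw$ for suitable $c$, so that
$$v(z),\,v(s)\ge\beta+1.$$
By (7.6), near $p$ we have
$$(w,z,s)=(w,\ \epsilon u^3,\ u^3l).\tag{7.7}$$

**Step 6: the case $\beta=3$.** Vanishing on $\ell_4$ gives $\epsilon=0$ and $l=cu$. Here $c\ne0$, since $w=z=0$ is a curve. So $w,z,s$ cut out $\ell$ with multiplicity exactly 4. They would all vanish on $\ell_5$, so $\ell_5$ does not exist. By Lemma 5.2, $\kappa\le\frac25$.

The three forms have slope at least 2. By (7.7), the initial form of $z$ or of $s$ contains $u^4$, and so is coprime to $w$. Thus $\theta=2$ is admissible, contradicting row 5.

**Step 7: the case $\beta=2$.** By (7.7), the part of weight 3 of $z$ is $w\,g(t,u)+\delta u^3$, with $g$ linear.

*(a) Suppose $\delta=0$.* We find moving curves on the integral surface $T=\{z=0\}$.

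First suppose that $g$ is not a nonzero multiple of $u$. Choose $t'=t+cxu$ with $g\in\mathbb Ct'$. Let $D$ be a general combination of $t'$, $s$ and the quadratic monomials in $u,w,z$. This system has $p$ as its only base point.

On $V$, write $T\cdot D=C+\Delta$, where $\Delta$ is the part contained in $E$. Then $\deg C=6$ and $E\cdot C=v(z)/2-E\cdot\Delta$. Either $v(z)\ge4$, or $\Delta$ contains the curve $t'=0$, on which $-E$ has degree $\frac12$. So $E\cdot C\ge2$, and $m\le3$.

If $g$ is a nonzero multiple of $u$, take $D$ general in the net. The curve $\ell$ occurs once in $T\cdot D$, since $z$ is nonzero in $N^*$ by (7.2). The exceptional part contains the curve $u=0$. So the moving part $C$ has $\deg C\le\frac52$ and $E\cdot C\ge\frac32-1+\frac12=1$. Hence $m\le\frac52$.

Both conclusions contradict $m>3$.

*(b) Suppose $\delta\ne0$ and $\epsilon\ne0$.* The forms $w,z,s$ show that $\theta=\frac32$ is admissible. As $\kappa\le\frac47$, this contradicts row 4.

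*(c) Suppose $\delta\ne0$ and $\epsilon=0$.* The base curve of $\langle w,z\rangle$ is
$$\Theta=\{\lambda_2y_1=y_1y_2-u^3l=0\}.$$
It has multiplicity 3 at $p$, so neither $\lambda_2$ nor $l$ vanishes at $o$. Thus $\Theta=3\ell+\ell'+\Phi$, where $\ell'=\{y_1=l=0\}$ and $\Phi$ is the fibre over $\lambda_2=0$.

The general member $S$ is nonsingular at $p$, and $w\in(t,u)^2$ on $S$. So $\operatorname{mult}_p(H|_S)\ge m>3$. It follows that the strict transform of $\Theta$ is big on the ordinary blowup of $S$ at $p$. We compute on this blowup, using 5.2 and $\Theta\sim A$ on $S$.

* If $l$ and $\lambda_2$ are not proportional on $\Lambda$, then $\ell,\ell',\Phi$ have pairwise intersections $\frac12$. Their squares are $-\frac76,-\frac32,-1$. The divisor $\ell+\ell'+\Phi$ is nonpositive on each of them.
* Otherwise $\Theta=3\ell+2\ell'+\ell''$, with $\ell\cdot\ell'=\frac12$, $\ell'\cdot\ell''=1$ and $\ell\cdot\ell''=0$. The squares are $-\frac76,-1,-\frac32$. The divisor $\ell+2\ell'+\frac32\ell''$ is nonpositive on each component.

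In both cases the strict transform of $\Theta$ has negative semidefinite support, so it is not big.

This contradiction completes the proof of Theorem 4.3, and hence of Theorem 1.1. ∎
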